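\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Predecessor}{\ensuremath{\mathsf{predecessor}}}
\newcommand{\Insert}{\ensuremath{\mathsf{insert}}}
\newcommand{\Delete}{\ensuremath{\mathsf{delete}}}
\newcommand{\Rank}{\ensuremath{\mathsf{rank}}}
\newcommand{\Select}{\ensuremath{\mathsf{select}}}
\newcommand{\Offset}{\ensuremath{\mathsf{offset}}}
\newcommand{\Compress}{\ensuremath{\mathsf{compress}}}
\newcommand{\Run}{\ensuremath{\mathsf{run}}}
\newcommand{\tp}{t_{\mathrm{pred}}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Predecessor, Rank, and Select\\ on the Ultra-Wide Word RAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ultra-wide word RAM models a vector processor. Besides $w$-bit words it has \emph{ultrawords} of $p\le w$ words, and one instruction can access $p$ arbitrary memory locations. Bille, G{\o}rtz, and Stordalen [SWAT 2022] showed that dynamic predecessor takes constant time in this model when $p=w^{\epsilon}$.

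We determine the optimal time for dynamic sets with predecessor, rank, and select queries, for every $p$. For predecessor it is the smaller of the word RAM bound and $\log w/\log 2p$. Hence, for sets of more than $w^{O(1)}$ integers, constant time is possible exactly when $p=w^{\Omega(1)}$. We also obtain the optimal static trade-off between time, space, and $p$. With $p=w$ we support rank in constant time, but prove that select takes $\Theta(\log\log_w n)$ time, although the two have the same complexity on the word RAM. The new lower bounds count rounds of parallel cell probes and hold for randomized structures with two-sided error. The case $p=1$ gives a short proof of the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup.
\end{abstract}

\section{Introduction}

Consider a set $S$ of at most $n$ integers of $w$ bits each, which changes by $\Insert$ and $\Delete$ operations. The three basic order queries on $S$ are the following.
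\begin{itemize}
  \item $\Predecessor(x)$: report $\max\{y\in S : y\le x\}$.
  \item $\Rank(x)$: report the number of elements of $S$ that are smaller than $x$.
  \item $\Select(i)$: report the element of $S$ that has rank $i$.
\end{itemize}
Throughout, logarithms are binary and $2\le n\le 2^{w/2}$.

On the word RAM, a long line of upper bounds~\cite{Boas1977,Willard1983,Dietz1989,FW1993,Andersson1996,BF2002} and lower bounds~\cite{Ajtai1988,FS1989,MNSW1998,BF2002,SV2008,PT2006,PT2007} was completed by P\u{a}tra\c{s}cu and Thorup~\cite{PT2014}. The optimal time per operation is $\Theta(1+\log_w n)$ with rank or select. With predecessor alone, their bound can be written as
\begin{equation}\label{eq:wordram}
  \Theta\left(1+\min\left\{\log_w n,\ \frac{\log w}{\log\left(2+\frac{\log w}{\log(1+\log_w n)}\right)}\right\}\right).
\end{equation}

The \emph{ultra-wide word RAM} (UWRAM) of Farzan et al.~\cite{FLNS2015} was proposed to study how much vector instructions can improve on such bounds. It adds \emph{ultrawords} of $p$ words, together with \emph{scattered} reads and writes that access $p$ arbitrary locations at once. We call $p$ the \emph{width}. The original model has $p=w$, and $p=1$ is the word RAM. Bille, G{\o}rtz, and Stordalen~\cite{BGS2022b} gave a linear space predecessor structure with constant time operations for $p=w^\epsilon$ and any fixed $\epsilon>0$. For $p=w$, Bille, G{\o}rtz, and Skjoldjensen~\cite{BGS2022a} obtained constant time for partial sums, and left the complexity of the corresponding select operation as an open problem. Range minimum queries were studied in~\cite{BGSP2024}.

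These results are all upper bounds, and they leave two questions. How wide must the ultrawords be for constant time predecessor search? And does every order query take constant time once they are wide enough?

Known lower bounds say little about either question. Dividing a cell-probe bound by $p$ gives nothing for predecessor when $p\ge\log w$, and nothing for select when $p\ge\log_w n$. Round elimination~\cite{MNSW1998,SV2008} tolerates parallel probes and gives $\Omega(\min\{\log_w n,\log w/\log(p\log n)\})$ for predecessor in polynomial space, but this is a constant in the standard case $w=\log^{O(1)}n$. For instance, with $w=\Theta(\log n)$, these bounds do not exclude constant time predecessor search at width $\log\log n$. Lower bounds under limited adaptivity are known in other settings, including non-adaptive dynamic structures~\cite{BL2015}, semi-adaptive structures for the multiphase problem~\cite{KW2020,DL2020}, and static nearest neighbor search in few rounds~\cite{LPY2016}.

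\subsection{Our Results}

We answer both questions by giving tight bounds for every width. Update times are amortized and expected, query times are expected, and the \emph{time per operation} is the larger of the two. Define
\[
  \tp=1+\min\left\{\log_w n,\ \frac{\log w}{\log\left(2p+\frac{\log w}{\log(1+\log_w n)}\right)}\right\}.
\]

\begin{theorem}\label{thm:main}
On a UWRAM of width $p$, where $1\le p\le w$, the optimal time per operation for maintaining a set of at most $n$ $w$-bit integers under $\Insert$ and $\Delete$ is
\begin{enumerate}
  \item[(i)] $\Theta(\tp)$ with $\Predecessor$,
  \item[(ii)] $\Theta\big(\tp+\frac1p\log_w n\big)$ with $\Predecessor$ and $\Rank$,
  \item[(iii)] $\Theta\big(\tp+\frac1p\log_w n+\log(1+\log_w n)\big)$ with $\Predecessor$, $\Rank$, and $\Select$.
\end{enumerate}
The upper bounds use $O(n)$ space. The lower bounds hold for any amount of space.
\end{theorem}

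Up to a constant factor, $\tp$ is the smaller of~\eqref{eq:wordram} and $\log w/\log 2p$. Thus it is always optimal either to ignore the ultrawords or to use the multiway prefix search of~\cite{BGS2022b}. In particular, predecessor takes constant time if and only if $n=w^{O(1)}$ or $p=w^{\Omega(1)}$. At full width, rank takes constant time and select does not. For $w=\Theta(\log n)$ the bounds are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccc}
 & p=1 & \text{general } p & p=w\\ \hline
\text{predecessor} & \log\log n & \frac{\log\log n}{\log 2p} & 1\\
\text{also rank} & \frac{\log n}{\log\log n} & \frac{\log\log n}{\log 2p}+\frac{\log n}{p\log\log n} & 1\\
\text{also select} & \frac{\log n}{\log\log n} & \log\log n+\frac{\log n}{p\log\log n} & \log\log n
\end{array}
\]

The upper bound in (i) and the lower bound $\Omega(\frac1p\log_w n)$ follow from earlier work. The rest of Theorem~\ref{thm:main} comes from a new data structure for rank and select and from two new lower bounds. The first of these settles static predecessor search for every amount of space.

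\begin{theorem}\label{thm:static}
Let $s\ge n$ and $1\le p\le w$, and put $a=\log(sw/n)$, $\lambda=\log(2+w/a)$, and $\kappa=\log(1+(\log n)/a)$. On a UWRAM of width $p$, the optimal time for $\Predecessor$ in a static set of $n$ $w$-bit integers stored in $O(s)$ words is
\[
  \Theta\left(1+\min\left\{\log_w n,\ \frac{\lambda}{\log(2p+\lambda/\kappa)}\right\}\right).
\]
The lower bound holds for the expected time even if each query may err with probability $1/3$.
\end{theorem}

For $p=1$ this is the time-space trade-off of P\u{a}tra\c{s}cu and Thorup~\cite{PT2006,PT2007} for $w$-bit keys. Our proof treats all of its branches, randomization, and parallel probes in a single argument. The second lower bound concerns select.

\begin{theorem}\label{thm:select}
Consider a data structure on a UWRAM of width $p\le w$ that maintains a subset of $\{0,\ldots,n-1\}$ with update time $t_u\ge1$. If it answers each $\Select$ query correctly with probability at least $2/3$, then its query time is
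\[
  \Omega\left(\log\frac{\log n}{\log (wt_u)}\right).
\]
\end{theorem}

Hence constant time select requires $wt_u=n^{\Omega(1)}$. Such a bound cannot be proved by counting probes, since select can be answered with fewer probes in total than a single scattered read makes. A subset of $\{0,\ldots,n-1\}$ is an array of bits, so Theorem~\ref{thm:select} also applies to the select operation for partial sums. Together with Theorem~\ref{thm:main}, it solves the open problem of~\cite{BGS2022a} for arrays of bits.

\subsection{Techniques}

Both lower bounds use a random tree of nested subproblems. As in~\cite{PT2006}, the query algorithm gets free \emph{advice}, which must hold much less than one bit of information per subproblem. We repeatedly move one level down the tree. This multiplies the number of subproblems, and we use the extra room to put the first round of probes into the advice. Our simulations reproduce the distribution of the original run exactly. Errors therefore do not accumulate, and each level removes a constant from the expected number of rounds.

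For predecessor we use the classical hard distribution~\cite{Ajtai1988,MNSW1998,PT2006}. The argument of~\cite{PT2006} treats one probe at a time, and publishes either all cells it may read or a random sample of the cells. We must instead handle $p$ arbitrarily correlated addresses together. We do so by merging them into a random set of addresses, the planting device from proofs of the spread lemma~\cite{ALWZ2021,MNSZ2022}. With $k$ subproblems and $s$ cells, the merged set holds at most $p\log(s/k)$ bits about the query, and only a small share of them concern the part of the query that matters. Rejection sampling, as in message compression~\cite{JRS2003,CR2010}, then lets the query take its set from a short list. The random parts of these lists can be shared by all subproblems, and this makes the lists cheap enough to publish.

For select, each node shifts the ranks below it by a random amount. The shifts are applied bottom-up in epochs of decreasing size~\cite{FS1989}. A query that has not yet read the current shift does not know which subproblem it belongs to, so one first round should serve many subproblems. The difficulty is that the epoch that applies the shifts can read the older memory and write anything it likes about it. We therefore rerun the whole epoch many times, with shifts drawn from their distribution given the advice, and publish all the resulting writes. Reusing one message for many values of a hidden index is familiar from simultaneous message lower bounds~\cite{PRS1997,BGKL2003}. Conditioning on the advice is what lets us iterate it.

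The data structure for rank and select is a weight-balanced B-tree~\cite{AV2003} with packed counters~\cite{Dietz1989,RRR2001}. Every node lists its ancestors, so we can process $p$ levels at a time. For select we halve the remaining height in each step, as in exponential trees~\cite{Andersson1996}, using tables that may be slightly out of date.

\subsection{Outline}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:advice} sets up the framework for the lower bounds. Section~\ref{sec:pred} proves Theorem~\ref{thm:static} and part (i) of Theorem~\ref{thm:main}. Section~\ref{sec:select} proves Theorem~\ref{thm:select}. Section~\ref{sec:upper} gives the data structure for rank and select and completes Theorem~\ref{thm:main}.

\section{The Ultra-Wide Word RAM Model}\label{sec:model}

A UWRAM of width $p$ is a word RAM with $w$-bit words and addresses that also has a constant number of ultraword registers. An ultraword has $pw$ bits, viewed as $p$ \emph{components} of $w$ bits. We assume that $w$ exceeds a sufficiently large constant, since otherwise all our bounds are $\Theta(1)$.

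\subsection{Instructions and Known Data Structures}

Our upper bounds use the instructions of~\cite{BGS2022b}. These are boolean operations and shifts, componentwise addition, subtraction, multiplication, and comparison, contiguous and scattered reads and writes, and $\Compress$, which collects the lowest bit of every component in one word. As in the multiplication UWRAM of~\cite{FLNS2015,BGS2022a}, we may also multiply two ultrawords. We use this only to add up the components of an ultraword, by multiplying it with the ultraword whose components are all $1$.

We need two known linear space data structures.
\begin{itemize}
  \item The \emph{dynamic fusion tree}~\cite{PT2014} supports $\Insert$, $\Delete$, $\Predecessor$, $\Rank$, and $\Select$ in constant time on sets of size $w^{O(1)}$.
  \item The \emph{parallel dictionary}~\cite[Section~4]{BGS2022b} looks up all components of an ultraword in constant time, and has amortized expected constant time updates. It is stated for $p=w^\epsilon$, but the construction is the same for every $p\ge2$, with $O(p)$ extra words.
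\end{itemize}

\subsection{Memory Access and Rounds}

For lower bounds we charge only for memory access. An operation proceeds in \emph{rounds}. In a round it reads or writes at most $p$ cells, chosen as an arbitrary function of its arguments, its random bits, and the results of its earlier rounds. Registers can be saved and restored in $O(1)$ rounds, so an operation that takes time $t$ takes $O(t)$ rounds, whatever the instruction set.

The initial memory may hold arbitrary tables that depend on the random bits but not on the input. A cell is \emph{modified} if it differs from its initial content. Our hard instances end with a single query, so we may assume that queries do not write.

\section{Eliminating Rounds with Advice}\label{sec:advice}

We write $H$ for entropy and $I$ for mutual information, and we fix $\epsilon=1/40$ from now on. Two distributions are \emph{$\epsilon$-close} if their total variation distance is at most $\epsilon$. We use the following standard fact.
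\begin{itemize}
  \item[$(\ast)$] Let $X_1,\ldots,X_k$ be independent, let $I(Z;X_1,\ldots,X_k)\le\epsilon^2k$, and let $j$ be an independent uniform index. Then $(j,Z,X_j)$ is $\epsilon$-close to the same triple with $X_j$ replaced by an independent copy.
\end{itemize}
Indeed, independence gives $\sum_j I(Z;X_j)\le\epsilon^2k$, and the claim follows from the inequalities of Pinsker and Jensen.

\subsection{Instances and Schemes}

An \emph{instance} is based on a forest of height $R$. All leaves have height $0$, and nodes of equal height have equally many children. Let $k_i$ be the number of nodes of height $i$. Every node has an independent random \emph{secret}. The secret of a leaf is a uniform bit called its \emph{color}. We write $\sigma_i$ for the secrets at height $i$, define $\sigma_{\le i}$ and $\sigma_{<i}$ accordingly, and write $\sigma^v$ for the secrets in the subtree of $v$. The instance also has a random variable $\rho$, independent of the secrets, and memory states $M_0,\ldots,M_R$ that are determined by $\rho$ and the secrets.

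To draw an \emph{$i$-query}, pick a uniformly random leaf $f$ and let $v$ be its ancestor of height $i$. The query is a pair $(v,y)$, where the \emph{hint} $y$ is computed from $f$, the secrets of the internal nodes on the path from $v$ to $f$, and fresh random bits. The correct answer is the color of $f$.

An \emph{$i$-scheme} consists of a random variable $\Pi$, called the \emph{advice}, and a randomized algorithm. The advice includes $\rho$ and may depend on the secrets, but it is drawn before the leaf and the fresh bits. The algorithm receives $\Pi$ and an $i$-query, reads $M_i$ in rounds, and outputs a bit. We require that it errs with probability at most $1/3$, and that
\begin{equation}\label{eq:advice}
  I(\Pi;\sigma_{\le i})\le\epsilon^2k_i .
\end{equation}
The \emph{cost} of the scheme is the expected number of rounds.

By~\eqref{eq:advice} and $(\ast)$, the triple $(v,\Pi,\sigma^v)$ is $\epsilon$-close to the \emph{ideal distribution}, in which $\sigma^v$ is drawn independently of $\Pi$.

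\subsection{Shortcuts}

We first show that an $i$-scheme uses at least one round with probability at least $1/4$. Let $X=0$ if it uses a round. Otherwise let $X=1/2$ if it errs and $X=-1/2$ if it is correct. The value of $X$ does not depend on the memory, so it is a function of $(v,\Pi,\sigma^v)$ and independent randomness. In the ideal distribution $\E[X]=0$, since the color of $f$ is then independent of everything the algorithm receives. In the real distribution we therefore have $\E[X]\ge-\epsilon$. It follows that $\frac12\Pr[\text{no round}]\le\frac13+\epsilon$, and so $\Pr[\text{no round}]\le3/4$.

We call an $(i-1)$-scheme a \emph{shortcut} of an $i$-scheme if it simulates one run of the $i$-scheme, returns its output, and satisfies the following.
\begin{itemize}
  \item The simulated query has the same correct answer as the real one. The memory, advice, query, correct answer, and coins of the simulated run have exactly the joint distribution that they have in the $i$-scheme.
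  \item Each simulated round takes at most one round. Except with probability at most $3\epsilon$, the first simulated round, if there is one, is answered from the advice.
\end{itemize}
A shortcut lowers the cost by at least $1/4-3\epsilon\ge1/6$. Since costs are nonnegative, we have shown the following.

\begin{lemma}\label{lem:framework}
If every $i$-scheme with $1\le i\le R$ has a shortcut, then every $R$-scheme has cost at least $R/6$.
\end{lemma}

\section{Predecessor}\label{sec:pred}

In this section we prove Theorem~\ref{thm:static} and part (i) of Theorem~\ref{thm:main}. For the lower bound, fix a randomized static structure that modifies at most $s\ge n$ cells in expectation and answers each query correctly with probability at least $2/3$. Changing $n$ or $s$ by a constant factor changes the claimed bound by at most a constant factor, so we assume that $n$ is a power of two.

\subsection{The Hard Instance}

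The instance has positive integer parameters $R$, $h$, and $b_1,\ldots,b_R$. A node of height $i\ge1$ has $2^{b_i}$ children, indexed by $b_i$-bit strings, and the number of roots is chosen so that $k_0=n$. Define
\[
  \ell_0=0,\qquad \ell_i=h(b_i+\ell_{i-1}),\qquad g_i=\log(s/k_i).
\]
Note that $g_i=g_{i-1}+b_i$. We will choose the parameters so that
\begin{equation}\label{eq:conditions}
  b_1+\cdots+b_R\le\log n,\qquad \ell_R\le w/4,\qquad b_i\ge 40pg_i/h+3\log w\quad\text{for all } i\ge 1.
\end{equation}

We view a string of $\ell_i$ bits as $h$ \emph{blocks} of $b_i+\ell_{i-1}$ bits. The secret of a node $v$ of height $i\ge1$ is a uniform index $J_v\in\{1,\ldots,h\}$ together with a string $P_v$ of $J_v-1$ uniform blocks. The hints for a leaf $f$ are defined recursively. The hint $y_0$ is empty. If $v$ is the ancestor of $f$ of height $i$, and $f$ lies below the child of $v$ with index $c$, then
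\[
  y_i=P_v\;c\,y_{i-1}\;Z_i ,
\]
where $Z_i$ consists of $h-J_v$ fresh uniform blocks. Thus block number $J_v$ of $y_i$ is $c\,y_{i-1}$. By induction, if $\sigma^v$ is drawn afresh and $f$ is a uniform leaf below $v$, then $y_i$ is uniform and independent of $J_v$.

The \emph{key} of $f$ consists of the index of its root, the string $y_R$ with all $Z_i$ set to zero, and the color of $f$. By~\eqref{eq:conditions} it fits in a word. Let $S$ be the set of the $n$ keys, let $\rho$ be the random bits used to build the data structure for $S$, and let every $M_i$ be the resulting memory.

Given an $R$-query, we ask for the predecessor of the integer formed by the index of the root, $y_R$, and a $1$-bit. In this integer $Z_1,\ldots,Z_R$ come just before the last bit. The prefix in front of them is shared by the key of $f$ and by no other key. So the predecessor is the key of $f$, and its last bit is the color. Hence the data structure gives an $R$-scheme with advice $\rho$.

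\subsection{Eliminating a Round}

We need the following form of rejection sampling, which is proved in Appendix~\ref{sec:sampling}.

\begin{lemma}\label{lem:sampling}
Let $\mu$ and $\mu'$ be distributions on a finite set, let $\theta\ge0$, and let $X_1,\ldots,X_L$ be independent samples from $\mu$. There is a randomized procedure that receives the samples and whose output, over the samples and its own coins, has distribution exactly $\mu'$. The output is one of the samples except with probability at most
\[
  \Pr_{x\sim\mu'}\big[\mu'(x)>2^\theta\mu(x)\big]+2^\theta/L .
\]
\end{lemma}

Fix an $i$-scheme with advice $\Pi$, where $i\ge1$. Put
\[
  q=k_i/s=2^{-g_i},\qquad \theta=(pg_i/h+2)/\epsilon,\qquad L=\lceil 2^\theta/\epsilon\rceil .
\]
A \emph{$q$-random set} contains each of the $2^w$ addresses independently with probability $q$. We construct a shortcut in four steps.

\paragraph*{Step 1: Merge the first round into a random set.}
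For a fixed value of $\Pi$ and a node $v$ of height $i$, we define a \emph{reference experiment} that involves neither the secrets nor the memory. Draw uniform blocks $Y=Y_1\cdots Y_h$ and coins $\omega$ for the algorithm. Let $A$ be the set of at most $p$ addresses that it reads in the first round on the query $(v,Y)$, with $A=\emptyset$ if there is no such round. Let $V$ be an independent $q$-random set, and let $W=V\cup A$.

For $0\le j\le h$, let $\mu_j$ be the distribution of $W$ given $Y_1,\ldots,Y_j$, and let $\mu_{-1}$ be the distribution of $V$. Put
\[
  d_j=\log\frac{\mu_j(W)}{\mu_{j-1}(W)}\qquad\text{for } 0\le j\le h .
\]
For fixed sets $A$ and $X$, the probability $\Pr[V\cup A=X]$ is $q^{-|A|}\Pr[V=X]$ if $A\subseteq X$, and zero otherwise. Hence $\mu_h\le q^{-p}\mu_{-1}$ pointwise, and $d_0+\cdots+d_h\le pg_i$.

Given $Y_1,\ldots,Y_j$, the set $W$ has distribution $\mu_j$, so $\E[2^{-d_j}]\le1$. Since $\max(-d,0)\le2^{-d}$, we get $\E[\max(-d_j,0)]\le1$. Therefore
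\[
  \sum_{j=1}^h\E[\max(d_j,0)]\le pg_i+h+1 .
\]
If $J$ is uniform in $\{1,\ldots,h\}$ and independent of the experiment, then Markov's inequality gives
\begin{equation}\label{eq:markov}
  \Pr[d_J>\theta]\le\frac{pg_i/h+2}{\theta}=\epsilon .
\end{equation}

\paragraph*{Step 2: Build the new advice.}
Draw independent $q$-random sets $V_1,\ldots,V_L$, which are shared by all nodes. For every node $v$ of height $i$, draw independent sets $A_{v,1},\ldots,A_{v,L}$. Each is distributed as $A$ in the reference experiment for $\Pi$ and $v$, conditioned on $Y_1\cdots Y_{J_v-1}=P_v$. Put $W_{v,l}=V_l\cup A_{v,l}$. Given $\Pi$ and all the secrets, the sets $W_{v,1},\ldots,W_{v,L}$ of any one node $v$ are independent samples from $\mu_{J_v-1}$.

The new advice $\Pi'$ consists of $\Pi$, the secrets $\sigma_i$, all the sets $V_l$ and $A_{v,l}$, and the contents of all cells in these sets.

\paragraph*{Step 3: Simulate the old query.}
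Let $(u,y_{i-1})$ be an $(i-1)$-query, where $u$ is the child of $v$ with index $c$, and write $J=J_v$. The new algorithm knows the first $J$ blocks of a hint for $v$, namely $Y_1\cdots Y_J=P_v\,c\,y_{i-1}$. It therefore knows $\mu_{J-1}$ and $\mu_J$. It applies Lemma~\ref{lem:sampling} to $W_{v,1},\ldots,W_{v,L}$ and obtains a set $W$ with distribution $\mu_J$. It then draws $Y_{J+1},\ldots,Y_h$ and $\omega$ from their distribution in the reference experiment given $Y_1,\ldots,Y_J$ and $W$. Finally it runs the old algorithm on $(v,Y)$ with advice $\Pi$ and coins $\omega$.

Condition on $\Pi$, all the secrets, the leaf, and $y_{i-1}$. Then $W$ has distribution exactly $\mu_J$. Hence the remaining blocks and the coins are uniform and independent, as they are in a real run of the $i$-scheme. The simulated run thus has the required distribution.

The first round of this run lies inside $W$. If $W$ is one of the sets $W_{v,l}$, then that round can be answered from $\Pi'$. By Lemma~\ref{lem:sampling}, this fails with probability at most $\E[\beta]+\epsilon$, where
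\[
  \beta=\Pr_{W\sim\mu_J}\big[\mu_J(W)>2^\theta\mu_{J-1}(W)\big].
\]
The value $\beta\in[0,1]$ is a function of $(v,\Pi,\sigma^v)$ and independent randomness. In the ideal distribution, $J$ and the blocks $Y_1,\ldots,Y_J$ are uniform given $(v,\Pi)$, so $\E[\beta]\le\epsilon$ by~\eqref{eq:markov}. In the real distribution we thus have $\E[\beta]\le2\epsilon$, and the failure probability is at most $3\epsilon$.

\paragraph*{Step 4: Bound the information in the advice.}
We have $H(\sigma_i)\le wk_i$. Given $\Pi$ and $\sigma_i$, the sets $V_l$ and $A_{v,l}$ are independent of the other secrets, so they add no information. The initial memory is determined by $\rho$, so we can describe the published contents by listing the modified cells in the sets. This takes $2w+1$ bits per cell and one final bit. Each $V_l$ is independent of the memory and contains at most $qs=k_i$ modified cells in expectation. The sets $A_{v,l}$ contain at most $pLk_i$ cells in total. By the chain rule,
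\[
  I(\Pi';\sigma_{\le i-1})\le I(\Pi';\sigma_{\le i})\le\epsilon^2k_i+wk_i+(2w+1)(p+1)Lk_i+1=O\big(w^2\,2^{40pg_i/h}\,k_i\big).
\]
By~\eqref{eq:conditions}, this is $O(2^{b_i}k_i/w)=O(k_{i-1}/w)$, which is at most $\epsilon^2k_{i-1}$.
\medskip

So $\Pi'$ satisfies~\eqref{eq:advice}, and we have constructed a shortcut. Lemma~\ref{lem:framework} now gives the following.

\begin{lemma}\label{lem:pred}
If the parameters satisfy~\eqref{eq:conditions}, then some predecessor query on some set of $n$ keys takes at least $R/6$ rounds in expectation.
\end{lemma}

\subsection{Choosing the Parameters}

Let $a$, $\lambda$, and $\kappa$ be as in Theorem~\ref{thm:static}, and write $T=\log_w n$. We have $\kappa\le\lambda$, $g_0\le a$, and $\log w\le a$. Also $2^\kappa-1=(\log n)/a\le T$. Set
\[
  R=\left\lfloor\frac1{40}\min\left\{T,\ \frac{\lambda}{\log(2p+\lambda/\kappa)}\right\}\right\rfloor,\qquad
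  \gamma=(\kappa/\lambda)^2,\qquad h=\lceil80p/\gamma\rceil,\qquad b_i=\lceil\gamma g_{i-1}+6\log w\rceil .
\]
There is nothing to prove if $R=0$, so assume $R\ge1$. Then $\lambda\ge40R\ge40$. We check the three conditions in~\eqref{eq:conditions}.

\paragraph*{The branching is large enough.}
We have $b_i/2\ge\frac\gamma2g_{i-1}+3\log w$ and $b_i/2\ge\frac\gamma2b_i$. Adding these gives $b_i\ge\frac\gamma2g_i+3\log w$, and $\gamma/2\ge40p/h$.

\paragraph*{There are enough keys.}
Let $B_i=b_1+\cdots+b_i$ and $\eta=\gamma R$. Since $B_i\le(1+\gamma)B_{i-1}+\gamma a+7\log w$, we get
\begin{equation}\label{eq:total}
  B_R\le\eta e^\eta a+7Re^\eta\log w .
\end{equation}
Note that $\eta\le\kappa^2/(40\lambda)\le\kappa/40$. The first term of~\eqref{eq:total} is therefore at most
\[
  \tfrac12(e^{2\eta}-1)a\le\tfrac12(2^\kappa-1)a=\tfrac12\log n .
\]
For the second term it suffices to show $Re^\eta\le T/14$. If $\eta\le1$, then $Re^\eta\le eT/40\le T/14$. If $\eta>1$, then $\kappa>40$ and $\lambda<\kappa^2/40$, so $R\le(\kappa/40)^2\le e^{\kappa/40}$. In that case $Re^\eta\le e^{\kappa/20}\le(2^\kappa-1)/14\le T/14$. Hence $B_R\le\log n$.

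\paragraph*{The keys are short enough.}
We have $h\le81p(\lambda/\kappa)^2\le(2p+\lambda/\kappa)^{10}$, so $h^R\le2^{10\lambda/40}$. By~\eqref{eq:total} and $\eta\le R$, we also have $B_R\le8aRe^R\le8a\,2^{3\lambda/40}$. Thus
\[
  \ell_R\le h^RB_R\le8a\,2^{13\lambda/40}\le a(2^\lambda-2)/4=w/4 .
\]

Lemma~\ref{lem:pred} now gives the lower bound of Theorem~\ref{thm:static}. For a dynamic structure with update time $w^{O(1)}$, we insert the $n$ keys and obtain a static structure with $s=nw^{O(1)}$. Then $a$ and $\lambda$ are $\Theta(\log w)$, and $\kappa=\Theta(\log(1+\log_w n))$. So queries take $\Omega(\tp)$ time. Since $\tp=O(w)$, the lower bound in Theorem~\ref{thm:main}(i) follows.

\subsection{Matching Upper Bounds}\label{sec:predupper}

For $p=1$, the upper bounds in Theorems~\ref{thm:static} and~\ref{thm:main}(i) are those of~\cite{PT2006} and~\cite{PT2014}. To compare with the formula in~\cite{PT2006}, note that $\kappa=\Theta(\min\{x,\log(2+x)\})$ for $x=(\log n)/a$. For larger $p$ we have $\log(2p+z)=\Theta(\max\{\log2p,\log(2+z)\})$. It therefore suffices to achieve time $O(1+\lambda/\log2p)$ in the static case and $O(\log w/\log2p)$ in the dynamic case.

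The dynamic bound is achieved by the structure of~\cite[Section~6]{BGS2022b} with $p$ in place of $w^\epsilon$. It divides $S$ into buckets of $\Theta(w)$ consecutive keys, each in a fusion tree, and stores all prefixes of one separator per bucket in a parallel dictionary. A query finds its longest stored prefix by a multiway search on the length, testing $p$ lengths at a time. Changing a separator takes $O(w)$ expected time and happens once per $\Omega(w)$ updates.

For the static bound we may assume $n\ge w^2$ and $s\le n2^{w/4}$, since otherwise the word RAM already achieves constant time. Take every $w^2$-th key as a separator and store the keys between separators in fusion trees. Divide keys into characters of $\lfloor a\rfloor$ bits, and store the $O(n/w)$ proper prefixes of the separators in a parallel dictionary. Each stored prefix $u$ has a table that gives, for every character $c$, the last separator whose first $|u|+1$ characters are at most $uc$. A table has at most $2^a=sw/n$ entries, so the space is $O(s)$. A query finds its longest stored prefix in $O(1+\lambda/\log2p)$ time by multiway search. One table lookup gives the preceding separator, and one fusion tree query gives the answer.

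This proves Theorem~\ref{thm:static} and part (i) of Theorem~\ref{thm:main}.

\section{A Lower Bound for Select}\label{sec:select}

In this section we prove Theorem~\ref{thm:select}. Fix a data structure with update time $t_u$, and put
\[
  \tau=\lceil w^4t_u\rceil,\qquad R=\left\lfloor\log_4\frac{\log n}{\log2\tau}\right\rfloor .
\]
We may assume that $R\ge1$.

\subsection{The Hard Instance}

Define
\[
  N_0=1,\qquad D_i=\tau N_{i-1},\qquad N_i=(D_i^3+D_i)N_{i-1} .
\]
Then $2\tau N_i\le(2\tau N_{i-1})^4$, and so $2N_R\le(2\tau)^{4^R}\le n$.

The forest is a single tree. A node $v$ of height $i\ge1$ has $D_i^3$ children, numbered from $0$. Its secret is a uniform \emph{shift} $\Delta_v\in\{0,\ldots,D_i-1\}$. Every node of height $i$ has a fixed interval of $2N_i$ integers, which will contain exactly $N_i$ keys.
\begin{itemize}
  \item A leaf owns one of the two integers in its interval as a key. Its color determines which one.
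  \item The interval of a node $v$ of height $i\ge1$ consists of a left margin, the intervals of its children in order, and a right margin. Both margins have length $D_iN_{i-1}$. The node owns the first $\Delta_vN_{i-1}$ integers of the left margin and the first $(D_i-\Delta_v)N_{i-1}$ integers of the right margin.
\end{itemize}
The hint $y_i$ for a leaf $f$ is the rank of its key within the interval of its ancestor $v$ of height $i$. If $f$ lies below child $c$ of $v$, then
\[
  y_0=0,\qquad y_i=(\Delta_v+c)N_{i-1}+y_{i-1} .
\]
The hints do not depend on the colors, and $\Select(y_R)$ reveals the color of $f$.

Let $e_i$ be the total number of keys owned by nodes of height $i$. Then $e_0=k_0$, and $e_i=k_iD_i^2/\tau$ for $i\ge1$. Note that $e_i$ divides $k_{i-1}=k_iD_i^3$, which divides $e_{i-1}$.

\subsection{The Update Sequence}

We want to insert the keys in order of height, so that the late and small epochs write few cells. To achieve this with amortized update times, we repeat the late epochs. The procedure $\Run(i)$ works as follows.
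\begin{enumerate}
  \item Draw new secrets for the nodes of height $i$, and insert the $e_i$ keys they own.
  \item If $i<R$, call $\Run(i+1)$ exactly $e_i/e_{i+1}$ times.
  \item Delete the $e_i$ keys.
\end{enumerate}
One call of $\Run(0)$ contains $e_0/e_i$ calls of $\Run(i)$ and makes $2(R+1)e_0$ updates in total. Choose one of the calls of $\Run(R)$ uniformly at random, and stop right after its insertions. At this moment exactly one call of each $\Run(i)$ is active. Let $\sigma_i$ be the secrets drawn by that call. Let $\rho$ consist of the stopping point, the secrets drawn by all other calls, and the random bits used by the initialization and the updates.

For $i<R$, let $M_i$ be the memory at the start of the active call of $\Run(i+1)$, and let $M_R$ be the memory when we stop. The data structure then gives an $R$-scheme with advice $\rho$. We need two properties.
\begin{enumerate}
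  \item[(a)] The memory $M_i$ is determined by $\rho$ and $\sigma_{\le i}$.
  \item[(b)] The memories $M_{i-1}$ and $M_i$ differ in $O(w^2t_ue_i)$ cells in expectation.
\end{enumerate}
Property (a) is immediate. For (b), all of $\Run(0)$ writes $O(Rpt_ue_0)=O(w^2t_ue_0)$ cells in expectation, and the active call of $\Run(i)$ is uniform among $e_0/e_i$ disjoint calls.

\subsection{Eliminating a Round}

Fix an $i$-scheme with advice $\Pi$, where $i\ge1$. Write $D=D_i$ and $N=N_{i-1}$, and put $r=D/\epsilon^2$. We again construct a shortcut in four steps.

\paragraph*{Step 1: Rerun the last epoch.}
Draw $r$ independent copies $\sigma_i^{(1)},\ldots,\sigma_i^{(r)}$ from the distribution of $\sigma_i$ given $(\Pi,\sigma_{<i})$. For every $l$, the triple $(\Pi,\sigma_{<i},\sigma_i^{(l)})$ has the same distribution as $(\Pi,\sigma_{<i},\sigma_i)$. By (a), copy $l$ determines a memory $M_i^{(l)}$, and all copies share the same $M_{i-1}$. The \emph{patch} of copy $l$ lists the addresses and contents of the cells where $M_i^{(l)}$ differs from $M_{i-1}$.

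\paragraph*{Step 2: Build the new advice.}
Draw independent coins $\omega$ for the old algorithm and an independent uniform $z\in\{0,\ldots,D-1\}$. Call a pair $(v,y)$ \emph{marked} if $v$ has height $i$, $0\le y<N_i$, and $\lfloor y/N\rfloor\equiv z\pmod D$. For every marked pair, consider the addresses that the old algorithm reads in its first round with advice $\Pi$ and coins $\omega$. Record their contents in $M_{i-1}$.

The new advice $\Pi'$ consists of $\Pi$, $\omega$, $z$, the $r$ copies, their patches, and the recorded contents.

\paragraph*{Step 3: Simulate the old query.}
Let $(u,y_{i-1})$ be an $(i-1)$-query, where $u$ is child $c$ of $v$. The shift that would make the corresponding $i$-query marked is $\delta=(z-c)\bmod D$. We try to use a copy in which $v$ has this shift.

Let $\hat\mu$ be the empirical distribution of the shifts $\Delta_v^{(1)},\ldots,\Delta_v^{(r)}$ of $v$ in the copies. Take a maximal coupling of the uniform distribution and $\hat\mu$, and draw its second coordinate $\delta'$ given that the first is $\delta$. Choose $l$ uniformly among the copies with $\Delta_v^{(l)}=\delta'$. Now run the old algorithm with advice $\Pi$ and coins $\omega$ on the query
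\[
  \big(v,\ (\delta'+c)N+y_{i-1}\big)
\]
and the memory $M_i^{(l)}$. To simulate a round, read the same addresses in $M_{i-1}$ and apply the patch of copy $l$.

Condition on $\Pi$, $\sigma_{<i}$, the copies, $\omega$, and the leaf. Then $\delta$ is uniform, so $\delta'$ has distribution $\hat\mu$, and $l$ is uniform in $\{1,\ldots,r\}$. Thus $l$ is independent of all these variables. The query above is the $i$-query of our leaf under the secrets $(\sigma_{<i},\sigma_i^{(l)})$. Hence the simulated run has the required distribution, and the color of the leaf is unchanged.

If $\delta'=\delta$, the simulated query is marked. Its first round is then answered by the recorded contents and the patch. The probability that $\delta'\ne\delta$ is the expected total variation distance between $\hat\mu$ and the uniform distribution. To bound it, let $\mu$ be the distribution of $\Delta_v$ given $(\Pi,\sigma_{<i})$. The shifts at height $i$ are independent of each other and of $\sigma_{<i}$, and
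\[
  I(\Pi,\sigma_{<i};\sigma_i)=I(\Pi;\sigma_i\mid\sigma_{<i})\le\epsilon^2k_i .
\]
By $(\ast)$, the expected distance between $\mu$ and the uniform distribution is at most $\epsilon$. Moreover, $\hat\mu(d)$ has mean $\mu(d)$ and variance at most $\mu(d)/r$. So the expected distance between $\hat\mu$ and $\mu$ is at most
\[
  \tfrac12\sum_{d}\sqrt{\mu(d)/r}\le\tfrac12\sqrt{D/r}\le\epsilon .
\]
Hence $\Pr[\delta'\ne\delta]\le2\epsilon$.

\paragraph*{Step 4: Bound the information in the advice.}
Recall that $k_{i-1}=k_iD^3$ and $N=D/\tau$. The variables $\omega$ and $z$ carry no information about the secrets. The other parts of $\Pi'$ contribute as follows.
\begin{itemize}
  \item The old advice contributes at most $\epsilon^2k_i\le k_{i-1}/\tau$ bits.
  \item A copy takes at most $wk_i\le we_i$ bits, and by (b) its patch takes $O(w^3t_ue_i)$ bits in expectation. Since $re_i=O(k_{i-1}/\tau)$, all copies and patches take $O(w^3t_uk_{i-1}/\tau)$ bits in expectation.
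  \item There are $k_iN_i/D=k_i(D^2+1)N\le2k_{i-1}/\tau$ marked pairs, and we record at most $pw$ bits for each.
\end{itemize}
In total, $I(\Pi';\sigma_{\le i-1})=O(w^3t_uk_{i-1}/\tau)=O(k_{i-1}/w)$, which is at most $\epsilon^2k_{i-1}$.
\medskip

Thus every $i$-scheme has a shortcut. By Lemma~\ref{lem:framework}, the final select query takes at least $R/6$ rounds in expectation. This proves Theorem~\ref{thm:select}.

\section{Supporting Rank and Select}\label{sec:upper}

We now prove the upper bounds in parts (ii) and (iii) of Theorem~\ref{thm:main}. If $n\le w^4$, a single fusion tree suffices, so assume that $n>w^4$.

\subsection{Data Structure}

Let $B=\lceil\sqrt w\rceil$ and $m_h=w^3B^h$. We store $S$ in order in the leaves of a weight-balanced B-tree. The \emph{weight} of a node is the number of keys below it. A non-root node of height $h$ has weight between $m_h/4$ and $2m_h$. The root obeys the upper limit, and it has at least two children unless it is a leaf. Thus every node has at most $8B$ children, there are $O(n/w^3)$ nodes, and the height of the tree is $H=O(\log_w n)$.

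The root and the nodes whose height is a power of two are called \emph{guides}, unless they are leaves. For a guide of height $h$, let $h'$ be the largest of $0,1,2,4,8,\ldots$ that is smaller than $h$. The \emph{targets} of the guide are its descendants of height $h'$. Note that $h-h'\le\max(h',1)$, and that every target is a guide or a leaf. A root-to-leaf path contains $O(\log(2+H))$ guides.

We store the following.
\begin{itemize}
  \item \emph{Buckets.} Each leaf covers a range of the universe and keeps its keys in a fusion tree. The leaves form a linked list. The left endpoints of their ranges are stored in the dynamic structure of Section~\ref{sec:predupper}, with pointers to the leaves.

  \item \emph{Counters.} Each node stores its weight. An internal node $v$ also stores an array $A_v$, a word $C_v$ divided into $8B$ fields of $\phi=\lceil\log(2w^2+1)\rceil$ bits, and an \emph{age}. We maintain that the number of keys below the children to the left of child $j$ is
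  \begin{equation}\label{eq:counter}
    A_v[j]+(\text{field } j \text{ of } C_v)-w^2 .
  \end{equation}
  To \emph{flush} $v$, we write these numbers to $A_v$, set every field to $w^2$, and set the age to $0$. This takes $O(B)$ time.

  \item \emph{Paths.} Each node $u$ has a constant number of arrays with one entry for each proper ancestor $v$, in order of height. If $u$ lies in the subtree of child $j$ of $v$, the entries are: the addresses of $A_v[j]$, $C_v$, the weight of $v$, and the age of $v$; the weight limits of $v$; the multiplier $2^{w-(j+1)\phi}$; and the word $U_j$ that has the value $1$ in every field after field $j$.

  \item \emph{Tables} (only for $\Select$). A guide $v$ has an array of its targets in order, and a table $G_v$ with indices $0,\ldots,2B^{h-h'}$. When the table is built, $G_v[j]$ is set to the position of the target that contains the key of rank $jm_{h'}$ below $v$, or to the last position if there is no such key. Building the array and the table takes $O(B^{h-h'})=O(m_{h'})$ time. We rebuild them after every $m_{h'}$ updates below $v$.
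\end{itemize}
The counters, paths, and tables take $O(w)$ words per node on average, so the total space is $O(n)$.

\subsection{Rank Queries}

For a node $u$ and an ancestor $v$, let $\Offset(u,v)$ be the number of keys below $v$ that lie to the left of the subtree of $u$. It is the sum of~\eqref{eq:counter} over the proper ancestors of $u$ up to and including $v$. We process $p$ ancestors at a time. Unused components are directed to distinct scratch words and masked out.

\paragraph*{Step 1: Fetch the counters.} Read $p$ consecutive entries from the path arrays of $u$. Two scattered reads then give the values $A_{v'}[j]$ and $C_{v'}$ for these $p$ ancestors $v'$.

\paragraph*{Step 2: Extract the fields.} Multiply the words $C_{v'}$ componentwise by the stored multipliers. This moves each wanted field to the top of its component. Shift the ultraword right by $w-\phi$ bits, and keep the lowest $\phi$ bits of each component.

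\paragraph*{Step 3: Add up.} Evaluate~\eqref{eq:counter} componentwise, and add up the components with one ultraword multiplication. All partial sums are at most $n$, so there is no overflow.
\medskip

If the heights of $u$ and $v$ differ by $d$, this takes $O(1+d/p)$ time. To answer $\Rank(x)$, we find the leaf $u$ whose range contains $x$, and add the rank of $x$ in its fusion tree to $\Offset(u,\text{root})$. The time is $O(\tp+H/p)$. A predecessor query needs only $u$ and the leaf before it.

\subsection{Select Queries}

Suppose that we are at a guide $v$ and want the key of rank $i$ below $v$. We start at the root.

\paragraph*{Step 1: Find a nearby target.} Let $j=\lfloor i/m_{h'}\rfloor$, and let $u_0$ be the target at position $G_v[j]$. We claim that $u_0$ contains a key whose rank below $v$ is within $2m_{h'}$ of $i$. There have been at most $m_{h'}$ updates below $v$ since the table was built. If $u_0$ then contained rank $jm_{h'}$, the claim holds because both ends of its interval of ranks have since moved by at most $m_{h'}$. Otherwise $u_0$ is the last target and $i$ is at least the old weight of $v$, so the last key below $v$ has rank within $m_{h'}$ of $i$.

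\paragraph*{Step 2: Find the right target.} Every target has weight at least $m_{h'}/4$. The target $u$ that contains the wanted key is therefore at most $8$ positions from $u_0$. We identify $u$ by computing the offsets in $v$ of these at most $17$ candidates.

\paragraph*{Step 3: Descend.} Continue in $u$ with rank $i-\Offset(u,v)$. If $u$ is a leaf, finish with a select query in its fusion tree.
\medskip

A guide takes $O(1+(h-h')/p)$ time, and the differences $h-h'$ add up to $H$. Hence $\Select$ takes $O(\log(2+H)+H/p)$ time.

\subsection{Insertions and Deletions}

\paragraph*{Step 1: Update the bucket.} Find the leaf $u$ whose range contains the key, and update its fusion tree. This takes $O(\tp)$ time. Stop if the set did not change.

\paragraph*{Step 2: Update the counters.} Update the weight of $u$, and go through its ancestors $p$ at a time. Using scattered reads and writes, add or subtract $U_j$ in each $C_v$, adjust each weight, and increment each age. Componentwise comparisons and $\Compress$ identify the nodes that violate a weight limit or have reached age $w^2$. We list them in constant time each by finding the most significant set bit~\cite{FW1993}.

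We flush the nodes of age $w^2$. This keeps all fields between $0$ and $2w^2$, so no carry passes between fields. The amortized cost of flushing is $O(HB/w^2)=O(1)$, and the rest of the step takes $O(1+H/p)$ time.

\paragraph*{Step 3: Rebalance.} Treat the nodes that violate a weight limit bottom-up. Split a node that is too heavy into two nodes of nearly equal weight. Merge a node that is too light with an adjacent sibling, and split the result if its weight exceeds $3m_h/2$. Add or remove a root when necessary. The children of a node of height $h\ge1$ have weight $O(m_h/B)$, so each new node needs $\Omega(m_h)$ updates below it before it violates a limit. Splitting or merging leaves takes $O(w^3)$ time for the fusion trees and $O(1)$ updates to the predecessor structure, which is constant when amortized.

Let $h$ be the greatest height at which we split or merge, and let $v$ be the parent of the new nodes at that height, or the root if they have no parent. We recompute all counters, paths, and tables in the subtree of $v$. At most one guide above $v$ has targets of height at most $h$, and we rebuild its array and table too. Nothing else is affected. The subtree has $O(B^{h+1})$ nodes, and the extra table has $O(B^{\max(h,1)})$ entries. So the time is $O(wB^{h+1})=O(m_h/w)$. This is $O(1/w)$ amortized for each height, and $O(1)$ in total.

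\paragraph*{Step 4: Refresh the tables.} If $\Select$ is supported, visit the guides above the updated key using the path arrays. Count the update in each of them, and rebuild the tables that are due. This takes constant amortized time per guide.
\medskip

An update thus takes $O(\tp+H/p)$ amortized expected time, plus $O(\log(2+H))$ if $\Select$ is supported. This proves the upper bounds in parts (ii) and (iii) of Theorem~\ref{thm:main}.

\subsection{Optimality}

It remains to match the three terms. All of them are $O(w)$, so we may assume that updates take time at most $w$. The term $\tp$ is necessary by part (i). Maintaining a set under rank queries requires $\Omega(\log_w n)$ cell probes per operation, even with amortization and Las Vegas randomization~\cite{FS1989,PD2006}; see also~\cite{PT2014}. A round makes at most $p$ probes, so the term $\frac1p\log_w n$ is necessary. Finally, Theorem~\ref{thm:select} with $t_u\le w$ shows that $\Select$ needs the term $\log(1+\log_w n)$. This completes the proof of Theorem~\ref{thm:main}.

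\section{Conclusion and Open Problems}

We have determined the optimal time per operation for dynamic sets with predecessor, rank, and select on the UWRAM, for every width. Constant time predecessor search in large sets requires width $w^{\Omega(1)}$. At full width rank also takes constant time, whereas select takes $\Theta(\log\log_w n)$ time.

Three questions remain. For partial sums with arbitrary $w$-bit entries, Theorem~\ref{thm:select} applies to select, but we have no matching upper bound. Our rank and select structure multiplies ultrawords in order to add up their components, and we do not know whether the same bounds can be achieved with componentwise multiplication alone. Finally, our bounds are tight for the slower of updates and queries. We have not determined how much faster than queries the updates can be.

\appendix

\section{Exact Sampling from a List}\label{sec:sampling}

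We prove Lemma~\ref{lem:sampling}. Let $\psi(x)=\min\{\mu'(x),2^\theta\mu(x)\}$ and $\alpha=\sum_x\psi(x)$. Then
\[
  1-\alpha\le\Pr_{x\sim\mu'}\big[\mu'(x)>2^\theta\mu(x)\big].
\]
If $\alpha=0$, the claimed bound is at least $1$ and we sample directly from $\mu'$. Otherwise we proceed as follows.

\paragraph*{Step 1: Mark the samples.} Mark each $X_l$ independently with probability $\psi(X_l)/(2^\theta\mu(X_l))$. A given sample is marked and equal to $x$ with probability $2^{-\theta}\psi(x)$. So some sample is marked with probability $\xi=1-(1-\alpha2^{-\theta})^L$, and in that case the first marked sample has distribution $\psi/\alpha$.

\paragraph*{Step 2: Try to output a sample.} If there is a marked sample, output the first one with probability $\alpha$. This step outputs each $x$ with probability $\xi\psi(x)\le\mu'(x)$.

\paragraph*{Step 3: Correct the distribution.} If Step~2 gave no output, output an element drawn from the distribution proportional to $\mu'-\xi\psi$.
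\medskip

The output has distribution exactly $\mu'$. We reach Step~3 with probability
\[
  1-\alpha\xi\le(1-\alpha)+\alpha e^{-\alpha L2^{-\theta}}\le(1-\alpha)+2^\theta/L ,
\]
where we used $te^{-ct}\le1/c$ for $c>0$ and $t\ge0$. This is the claimed bound.

\end{document}
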